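# Equivalence of the Gaussian and microcanonical ensembles in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costeniuc, Ellis, Touchette and Turkington proved that the Gaussian ensemble, with weight $e^{-n\alpha h-n\gamma h^2}$, recovers the limiting microcanonical entropy and the set of microcanonical equilibrium macrostates wherever the entropy has a strict supporting parabola. We prove a stronger form of equivalence that needs no hypothesis on the entropy and no thermodynamic limit. For every smooth Hamiltonian of $n$ angular variables with bounded Hessian, and outside a set of energies of arbitrarily small length, the Gaussian ensemble and the microcanonical ensemble on the exact energy surface differ by $O(1/\gamma)$ in total variation on all subsystems containing up to a fixed fraction of the variables. The total entropy is recovered with the same error. The bounds are uniform in $n$ and allow nonconcave entropies, disorder and phase coexistence. They follow from a criterion based on the energy variance of the Gaussian ensemble. The rate $1/\gamma$ is optimal, even for a single spin. The total variation bound is also proved for Ising and Potts models.

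## I. Introduction

Systems with long-range interactions can have nonconcave entropies, and then some of their microcanonical equilibrium states occur at no temperature in the canonical ensemble [1,2]. Costeniuc, Ellis, Touchette and Turkington [3,4] showed how to recover these states by inserting a factor $e^{-ng(h)}$ in the canonical weight, where $h=H/n$ is the mean energy. The choice $g(u)=\gamma u^2$ gives the Gaussian ensemble of Hetherington [5]. Reference [3] ends by arguing that this ensemble is universal if $\gamma$ may tend to infinity, a limit used earlier for point vortices by Kiessling and Lebowitz [6].

This theory has two limitations.

(i) Its hypothesis concerns the microcanonical entropy, which is the unknown function that one wants to calculate.

(ii) Its conclusion holds on the exponential scale. The two ensembles have the same set of equilibrium macrostates, but they need not give the same weights to coexisting phases, or the same distribution to any one spin.

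Later work addresses the second point in part. Touchette [7] proved an equivalence of measures, which carries over to generalized ensembles by a change of prior. It is also a statement on the exponential scale, so it does not distinguish different mixtures of the same phases. Yoneta and Shimizu [8] obtained agreement of local observables for their squeezed ensembles, which include the Gaussian one. They assume a single macroscopic state at each energy and a smooth finite-size entropy that converges with two derivatives. For the canonical ensemble, Diaconis and Freedman [9] proved sharp total variation bounds for independent variables. Results for interacting systems use decay of correlations [10], uniqueness of the equilibrium state [11], or the structure of particular models [12].

We remove both limitations for a class of systems defined by one bound on the Hamiltonian. The main observation is that the density of states of a large system is almost log-convex, even when part of the system is frozen. Gaussian averaging over the energy can therefore hardly decrease the weight of any configuration of that part. Equivalence reduces to comparing two normalization constants, and the energy variance controls their ratio.

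The proofs use several known tools: Rugh's microcanonical temperature [13], the divergence identity behind Bochner's formula, Gaussian isoperimetry [14] and, for discrete spins, Kesten's pattern argument [15].

Section II fixes the notation and recalls the known result. Section III proves the variance criterion, and Section IV deduces the main result, Theorem 3. Section V shows that its rate is optimal. Section VI treats discrete spins.

## II. Review of the Gaussian ensemble

Until Section VI, the microstate space is the torus $\Omega_n=(\mathbb R/2\pi\mathbb Z)^n$ with normalized Lebesgue measure $P$, and $H$ is smooth. The density of states and the microcanonical ensemble are

$$
\rho_n(u)=\int\delta(h-u)\,dP,\qquad dP^u=\frac{\delta(h-u)\,dP}{\rho_n(u)} .
$$

The coarea formula defines them at each regular value $u$ in the range of $h$, hence at almost every $u$ by Sard's theorem. The Gaussian ensemble and its free energy are defined by

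$$
dP_{\gamma,\alpha}=e^{-n\alpha h-n\gamma h^2+n\varphi_{\gamma,n}(\alpha)}\,dP .
$$

We write $\langle\cdot\rangle$ for its expectation. For $u$ in the interior of the range of $h$, there is a unique $\alpha(u)$ for which $\langle h\rangle=u$. It attains the infimum in

$$
\varphi_{\gamma,n}^*(u)=\inf_\alpha\{\alpha u-\varphi_{\gamma,n}(\alpha)\}.
$$

Let $s$ and $\varphi_\gamma$ be the limiting entropy and free energy, when they exist. We state the known result for comparison only.

**Theorem 1** (Refs. [3,4]). *Assume the large deviation hypotheses of Ref. [4], and suppose that $s(v)-\gamma v^2$ has a strict supporting line at $v=u$.*

(a) *$s(u)=\varphi_\gamma^*(u)+\gamma u^2$.*

(b) *For some $\alpha$, the Gaussian ensemble has the same set of equilibrium macrostates as the microcanonical ensemble at $u$.*

We measure equivalence by two finer quantities. The first is the error in the total entropy,

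$$
\sigma(u)=\ln\rho_n(u)-n\left[\varphi^*_{\gamma,n}(u)+\gamma u^2\right]-\tfrac12\ln\frac{\gamma n}{\pi}.
$$

Theorem 1(a) corresponds to $\sigma=o(n)$. The second is the total variation distance on a subsystem $A\subset\{1,\dots,n\}$,

$$
\|\mu-\nu\|_A=\sup_F|\mu(F)-\nu(F)|.
$$

Here $F$ runs over continuous functions of $\omega_A=(\omega_i)_{i\in A}$ with values in $[0,1]$.

Our only assumption is that, for some $K\ge1$, the operator norm of the Hessian satisfies

$$
\|\nabla^2H(\omega)\|\le K\quad\text{for all }\omega. \tag{1}
$$

Since $\partial_iH$ vanishes somewhere on every circle in the direction $i$, it follows that $|\partial_iH|\le\pi K$.

Condition (1) holds uniformly in $n$ for smooth pair interactions $\sum_{i<j} J_{ij}W(\omega_i,\omega_j)$ with symmetric couplings and $\max_i\sum_j|J_{ij}|$ bounded. The couplings may be short-range, mean-field or disordered. It also holds when $h$ is a fixed smooth function of finitely many averages of smooth one-spin observables. An example is $h=-(n^{-1}\sum_i\cos\omega_i)^3$. Its entropy behaves as $-|u|^{2/3}$ near zero, so $s(u)-\gamma u^2$ is nonconcave for every $\gamma$.

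## III. Variance criterion for equivalence

Put $\tau=n/(2\gamma)$. This would be the variance of $H$ in the Gaussian ensemble if the entropy were affine. The *excess variance* is

$$
\kappa=\frac{\langle H^2\rangle-\langle H\rangle^2}{\tau}-1=-2\gamma\varphi_{\gamma,n}''(\alpha)-1 ,
$$

and $\kappa_+=\max(\kappa,0)$. The complement $B$ of the subsystem $A$ acts as a bath. For $0<\varepsilon\le1$, let

$$
D_A=\{\omega:|\nabla_BH(\omega)|^2<\varepsilon n\}
$$

be the set on which the forces in the bath are small. Section IV will show that this set is negligible at most energies. In the present section, $C$ denotes constants depending only on $K$ and $\varepsilon$.

**Theorem 2.** *Assume (1), and let $0<\gamma\le n/2$.*

(a) *For every $\alpha$, $\ \kappa\ge-P_{\gamma,\alpha}(D_A)-C/\gamma$.*

(b) *For every regular value $u$ in the range of $h$, with $\alpha=\alpha(u)$,*

$$
\|P^u-P_{\gamma,\alpha}\|_A\le R:=\kappa_++2P_{\gamma,\alpha}(D_A)+P^u(D_A)+C/\gamma .
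$$

(c) *If $R\le1/2$, then $|\sigma(u)|\le2R$.*

The proof rests on a convexity inequality. Write $X=\nabla_BH$. Choose a smooth $\zeta_0$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$, with $0\le\zeta_0'\le3$. Set $\zeta=\zeta_0(|X|/\sqrt{\varepsilon n})$ and $\chi=\zeta^2$. Then $\chi=1$ outside $D_A$.

**Lemma.** *For every real $\beta$, every continuous $F(\omega_A)\ge0$ and every smooth $f\ge0$,*

$$
\int F\chi f''(H)\,e^{-\beta H}dP\ \ge\ -\frac Cn\int F\,\big[f(H)+|f'(H)|\big]\,e^{-\beta H}dP. \tag{2}
$$

*Proof.* All derivatives are taken in the variables of $B$, so $F$ acts as a constant. For a smooth vector field $U$, the function

$$
\operatorname{div}_\beta U=\operatorname{div}U-\beta X\cdot U
$$

has integral zero against $Fe^{-\beta H}dP$. Where $X\ne0$, define

$$
V=\frac X{|X|^2},\qquad \hat\beta=\operatorname{div}V,\qquad r=\hat\beta-\beta,\qquad Q=\nabla^2H(V,V),\qquad W=rV-(V\cdot\nabla)V .
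$$

The function $\hat\beta$ is Rugh's inverse temperature for the bath.

Differentiating $X\cdot V=1$ along $V$ gives $X\cdot(V\cdot\nabla)V=-Q$. We also have

$$
\operatorname{div}[(V\cdot\nabla)V]=\operatorname{tr}[(\nabla V)^2]+V\cdot\nabla\hat\beta .
$$

Therefore

$$
\operatorname{div}_\beta V=r,\qquad X\cdot W=r+Q,\qquad \operatorname{div}_\beta W=r^2-\operatorname{tr}[(\nabla V)^2]-\beta Q .
$$

The third derivatives of $H$ have cancelled. For $U=\chi[f'(H)V-f(H)W]$, these identities give

$$
\operatorname{div}_\beta U=\chi f''-a_1f'-a_0f ,
$$

where, after substituting $\beta=\hat\beta-r$,

$$
\begin{aligned}
a_1&=\chi Q-V\cdot\nabla\chi,\\
a_0&=(\zeta r)^2+\zeta r\,(\zeta Q+2V\cdot\nabla\zeta)-\chi\operatorname{tr}[(\nabla V)^2]-\chi\hat\beta Q-\nabla\chi\cdot(V\cdot\nabla)V .
\end{aligned}
$$

On the support of $\chi$ we have $|X|^2\ge\varepsilon n/4$. The matrix $\nabla V$ is $|X|^{-2}$ times the product of a reflection and $\nabla_B^2H$. Hence

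$$
\|\nabla V\|\le \frac{4K}{\varepsilon n},\qquad |V|\le\frac2{\sqrt{\varepsilon n}},\qquad|\nabla\zeta|\le\frac{3K}{\sqrt{\varepsilon n}} .
$$

It follows that $|\hat\beta|\le C$, and that $Q$, $V\cdot\nabla\zeta$, $a_1$ and the last three terms of $a_0$ are bounded in absolute value by $C/n$. The first two terms of $a_0$ sum to at least $-\frac14(\zeta Q+2V\cdot\nabla\zeta)^2$. Thus $a_0\ge-C/n$ for every $\beta$. Integrating $\operatorname{div}_\beta U$ proves (2). ∎

*Proof of Theorem 2.* We may assume $\kappa\le1$, since otherwise there is nothing to prove. Let $u=\langle h\rangle$, $x=H-nu$ and $\beta=\alpha+2\gamma u$. Let $\psi$ be the centered normal density of variance $\tau\ge1$. Then

$$
dP_{\gamma,\alpha}=\frac{e^{-\beta x}\psi(x)\,dP}{Z},\qquad Z=\sqrt{\frac\gamma{\pi n}}\;e^{n[\varphi^*_{\gamma,n}(u)+\gamma u^2]} .
$$

With $\Psi(x)=\int_{|x|}^\infty\psi$, we use the three test functions

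$$
f_0=\tau\psi,\qquad f_1=\tau\psi-|x|\Psi,\qquad f_2=|x|\Psi .
$$

They are nonnegative, by the Gaussian tail bound $|x|\Psi\le\tau\psi$. We have $f_1'=-\operatorname{sgn}(x)\Psi$, and

$$
f_0''=(x^2/\tau-1)\psi,\qquad f_1''=\psi-\delta,\qquad f_2''=(x^2/\tau-2)\psi+\delta .
$$

Since $\Psi\le\frac12e^{-x^2/2\tau}\le2\tau\psi$, we also have

$$
f_1+|f_1'|\le3\tau\psi,\qquad f_i+|f_i'|\le(3\tau+|x|)\psi\quad(i=0,2).
$$

Moreover $\langle|x|\rangle\le\sqrt{2\tau}\le2\tau$.

Put $b=P_{\gamma,\alpha}(D_A)$. Apply (2) to $f_0(H-nu)$ and normalize. This gives $\langle\chi(x^2/\tau-1)\rangle\ge-C/\gamma$. The left side is at most $\kappa+b$, which proves (a).

Now let $u$ be regular. The support of $\chi$ contains no critical point of $H$, so $H$ has a continuous density under $F\chi\,dP$. Hence (2) extends to $f_1$ and $f_2$ by mollification. After division by $Z$, the Dirac mass contributes $qP^u(F\chi)$, where

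$$
q=\frac{\rho_n(u)}{nZ}=e^{\sigma(u)} .
$$

From $f_1$, and from $f_2$ with $F=1$, we obtain

$$
qP^u(F\chi)\le(1+C/\gamma)\langle F\rangle, \tag{3}
$$

$$
qP^u(\chi)\ge\langle\chi(2-x^2/\tau)\rangle-C/\gamma\ge1-\kappa_+-2b-C/\gamma . \tag{4}
$$

For (b) we may assume $R<1$, so that $P^u(\chi)>0$. Let $0\le F\le1$ and $w=P^u(F\chi)/P^u(\chi)\in[0,1]$. By (3) and (4),

$$
w\le\langle F\rangle+\kappa_++2b+C/\gamma .
$$

Also $P^u(F)\le w+P^u(D_A)$. Applying these bounds to $F$ and to $1-F$ proves (b).

Finally, (4) and (3) with $F=1$ give

$$
1-R\le q\le\frac{1+C/\gamma}{1-P^u(D_A)} .
$$

Taking logarithms proves (c). ∎

In Ref. [3], equivalence is detected by differentiability of the limiting free energy. Theorem 2 is a finite-size counterpart: when $D_A$ is negligible, the second derivative of $\varphi_{\gamma,n}$ bounds the error for all observables of the subsystem at once.

## IV. Universal equivalence of ensembles

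We now show that every term in $R$ is small at most energies, whatever the shape of the entropy.

**Theorem 3.** *For every $K\ge1$ and $\eta>0$ there are $\theta>0$ and $C<\infty$ with the following property. For every $n$ and every $H$ satisfying (1), there is a subset $\mathcal U$ of the range of $h$, whose complement in that range has length at most $\eta$, such that for all $0<\gamma\le n/2$:*

(a) $\displaystyle\int_{\mathcal U}\ \max_{|A|\le\theta n}\|P^u-P_{\gamma,\alpha(u)}\|_A\,du\le\frac C\gamma .$

(b) $\displaystyle\int_{\mathcal U}\min\{|\sigma(u)|,1\}\,du\le\frac C\gamma .$

(c) *If $H$ is invariant under permutations of the spins, then (a) holds for any prescribed $\theta<1$, with $C$ depending also on $\theta$.*

*Proof.* Constants $c,C>0$ now depend only on $K$ and $\eta$, and we take $\eta\le1$. By (1), the range of $h$ has length at most $\pi^2K/2$. The claims are therefore trivial for bounded $\gamma$, and we may assume that $\gamma$, and hence $n$, is large.

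Let $u_0$ be a median of $h$. We treat the interval $I=[\min h+\eta,u_0)$ and discard from it a set of length at most $\eta$. The same argument for $-H$ treats the energies above $u_0$. Replacing $\eta$ by $\eta/4$ then gives the statement.

*Step 1: choice of the energies.* Let $\Phi$ be the standard normal distribution function, and let $S_r$ denote the closed $r$-neighborhood of a set $S$. The Gaussian isoperimetric inequality [14] states that passing from $S$ to $S_r$ increases $\Phi^{-1}$ of the standard Gaussian measure by at least $r$. The map $z\mapsto(2\pi\Phi(z_i))_i$ carries that measure to $P$ and has Lipschitz constant $\sqrt{2\pi}<3$. Thus, on the torus,

$$
\Phi^{-1}(P(S_r))\ge\Phi^{-1}(P(S))+r/3 . \tag{5}
$$

Define the nondecreasing function

$$
t(u)=n^{-1/2}\,\Phi^{-1}(P(h\le u)).
$$

By (1), $h\le\min h+\eta$ on a cube of half-side $\sqrt{2\eta/K}$ centered at a minimizer. This cube has measure $e^{-nT^2/2}$ for some $T=T(K,\eta)>0$. Hence $-T\le t\le0$ on $I$.

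Put $\ell=2K\varepsilon$. Divide the real line into cells $J=[a,a+\ell]$, and write $J_k=[a-k\ell,a+(k+1)\ell]$. Call $J$ *good* if $J_4\subset I$ and $t$ increases by at most $\sqrt\varepsilon/6$ across $J_4$.

The increments of $t$ over all the intervals $J_4\subset I$ sum to at most $9T$. The good cells therefore cover $I$ except for a length of at most $(54T/\sqrt\varepsilon+12)\ell$. Fix $\varepsilon$ so small that this is at most $\eta$. The good cells form the part of $\mathcal U$ below $u_0$.

Fix a good cell, and put

$$
D=\{|\nabla H|^2<2\varepsilon n\},\qquad p=P(h\le a-4\ell)\ge e^{-nT^2/2}.
$$

Moving a distance $\sqrt{\varepsilon n}$ from a point of $D$ changes $h$ by at most $(\sqrt2+K/2)\varepsilon\le\ell$. Applying (5) to $D\cap\{h\in J_3\}$ gives

$$
P(D\cap\{h\in J_3\})\le\Phi\big(\sqrt n\,[t(a+5\ell)-\sqrt\varepsilon/3]\big)\le e^{-\varepsilon n/72}\,p . \tag{6}
$$

The last step uses the definition of a good cell and the bound $\Phi(-v-w)\le e^{-w^2/2}\Phi(-v)$ for $v,w\ge0$.

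Next apply (5) to $\{h\le u\}$. Since $|\nabla h|\le\pi K/\sqrt n$, we get $t'(u)\ge1/(3\pi K)$ at regular values. Because $\Phi'\ge\Phi/2$ on the negative half-line,

$$
\rho_n(u)=\sqrt n\,\Phi'(\sqrt n\,t(u))\,t'(u)\ge cp\qquad\text{for regular }u\in J_3 . \tag{7}
$$

Together, (6) and (7) give

$$
\int_JP^u(D)\,du\le Ce^{-cn}. \tag{8}
$$

*Step 2: the excess variance.* Write $\alpha=-2\gamma y$, and define

$$
\Lambda(y)=\frac1n\ln\int e^{-n\gamma(h-y)^2}dP .
$$

For $y\in J_2$, restrict the integral to $|h-y|\le1/n$. By (7) and $\gamma\le n/2$,

$$
e^{n\Lambda(y)}\ge cp/n . \tag{9}
$$

In particular, $-C\le\Lambda\le0$ on $J_2$. Splitting $D$ according to whether $h\in J_3$, we obtain from (6) and (9)

$$
P_{\gamma,\alpha}(D)\le Cn\left(e^{-\varepsilon n/72}+e^{-n\gamma\ell^2}/p\right)\le Ce^{-cn} \tag{10}
$$

for $y\in J_2$, once $\gamma\ell^2\ge T^2$.

The mean energy $u(y)=\langle h\rangle$ and the excess variance satisfy

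$$
u(y)=y+\frac{\Lambda'(y)}{2\gamma},\qquad u'(y)=1+\kappa,\qquad\kappa=\frac{\Lambda''(y)}{2\gamma}.
$$

Theorem 2(a) with $A=\emptyset$, together with (10), shows that $\Lambda''\ge-C$ on $J_2$. For $y\in J_1$ it follows that

$$
\Lambda(y\pm\ell)\ge\Lambda(y)\pm\ell\Lambda'(y)-C\ell^2 .
$$

Since $\Lambda$ is bounded on $J_2$, we conclude that $|\Lambda'|\le C$ on $J_1$. For large $\gamma$, the image of $J_1$ under $u(\cdot)$ therefore contains $J$.

Now change variables from $u$ to $y$. Using $(1+\kappa)\min\{\kappa_+,1\}\le2\kappa_+$, we find

$$
\int_J\min\{\kappa_+,1\}\,du\le2\int_{J_1}\kappa_+\,dy\le\frac1\gamma\int_{J_1}(\Lambda''+C)\,dy\le\frac C\gamma . \tag{11}
$$

*Step 3: conclusion.* Let $\theta=\varepsilon/(\pi K)^2$. If $|A|\le\theta n$, then $|\nabla_AH|^2\le\varepsilon n$, so $D_A\subset D$. We may thus replace $D_A$ by $D$ in $R$, which gives one bound for all such $A$. By (8), (10) and (11),

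$$
\int_J\min\{R,1\}\,du\le C/\gamma .
$$

The number of good cells is bounded, so Theorem 2 proves (a) and (b).

For (c), both ensembles are permutation invariant. Given the unordered configuration, $|\nabla_BH|^2$ is a sum of $|B|$ terms sampled without replacement from the numbers $(\partial_iH)^2\in[0,\pi^2K^2]$. Outside $D$, these numbers have mean at least $2\varepsilon$. By Hoeffding's inequality [16], the sum is below $\varepsilon|B|$ with probability at most $\exp[-2\varepsilon^2|B|/(\pi K)^4]$. Define $D_A$ with $(1-\theta)\varepsilon$ in place of $\varepsilon$. In either ensemble its probability then exceeds that of $D$ by at most $e^{-cn}$, and Theorem 2 applies as before. ∎

By Markov's inequality, both errors in Theorem 3 are $O(1/\gamma)$ pointwise outside a set of energies of length $3\eta$. Now take any sequence of Hamiltonians with a common $K$, and any $\gamma_n\to\infty$ with $\gamma_n\le n/2$. The two ensembles then become indistinguishable on all subsystems of size $o(n)$, at all but a vanishing length of energies. The entropy need not converge, and $\gamma_n$ may grow arbitrarily slowly.

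The theorem also strengthens the macrostate level of equivalence. Let $m=n^{-1}\sum_im_i(\omega)$, where the $m_i$ are vectors of norm at most one that each depend on at most $k$ spins. Averaging over $j=\lfloor\theta n/k\rfloor$ independent uniform indices approximates $m$ with mean error at most $j^{-1/2}$, and involves at most $\theta n$ spins. Hence, for every $1$-Lipschitz function $G$ with values in $[0,1]$,

$$
|P^u(G(m))-\langle G(m)\rangle|\le\max_{|A|\le\theta n}\|P^u-P_{\gamma,\alpha(u)}\|_A+2j^{-1/2}.
$$

Thus the distributions of $m$ agree up to $O(\gamma^{-1}+n^{-1/2})$ at most energies. This includes the weights of coexisting phases.

## V. Optimality of the rate

One might expect a fixed $\gamma$ to suffice when the entropy is regular and the subsystem is small. The following example shows that it does not.

**Theorem 4.** *Let*

$$
H=H_0+\cos\omega_1\,\cos(H_0/\sqrt n),\qquad H_0=\sum_{i=2}^n\cos\omega_i .
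$$

(a) *Condition (1) holds with $K=4$, and $s$ is analytic and strictly concave on $(-1,1)$.*

(b) *There is $c>0$ such that, for every large $\gamma$ and all $n\ge n_0(\gamma)$,*

$$
\|P^u-P_{\gamma,\alpha(u)}\|_{\{1\}}\ge c/\gamma
$$

*on a set of energies $u$ of length at least $c$.*

*Proof.* We have $|\nabla H_0|^2\le n$ and $\|\nabla^2H_0\|\le1$. Split $\nabla^2H$ into blocks for $\omega_1$ and for the other spins. The diagonal blocks have norm at most $3$, and the off-diagonal block has norm at most $1$. Since $|H-H_0|\le1$, the entropy $s$ is that of independent rotators. This proves (a).

Let $u\in[\frac14,\frac12]$ and $\beta=s'(u)\ne0$. Apply the local limit theorem for densities [17] to the independent spins tilted by $e^{-\beta H_0}$. It shows that the density $p_0$ of $H_0$ satisfies

$$
\frac{p_0(nu+x)}{p_0(nu)}=e^{\beta x}\left[e^{s''(u)x^2/2n}+o(1)\right]
$$

uniformly in $x$ and $u$.

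Put $z=\sqrt n\,u$ and $\xi=(H-nu)/\sqrt n$. At fixed $\omega_1$,

$$
H_0=H-\cos\omega_1\cos(z+\xi)+O(n^{-1/2}),\qquad \frac{dH_0}{dH}=1+O(n^{-1/2}).
$$

The joint density of $(\omega_1,\xi)$ under $P$ is therefore proportional to

$$
e^{\beta\sqrt n\,\xi}\,e^{-\beta\cos\omega_1\cos(z+\xi)}\left[e^{s''(u)\xi^2/2}+o(1)\right].
$$

For bounded $\xi$, the conditional mean of $\cos\omega_1$ is $M(z+\xi)+o(1)$, where

$$
M(z)=-L(\beta\cos z),\qquad L=I_1/I_0,
$$

and $I_0,I_1$ are modified Bessel functions. In particular $P^u(\cos\omega_1)=M(z)+o(1)$.

Write $\alpha+2\gamma u=\beta+b/\sqrt n$. For fixed $\gamma$ and bounded $b$, the law of $\xi$ in the Gaussian ensemble differs by $o(1)$, in total variation and in its moments, from the law with density proportional to

$$
e^{-Y(\xi)}=I_0(\beta\cos(z+\xi))\,e^{-b\xi-(\gamma-s''(u)/2)\xi^2}.
$$

The mean of $\xi$ decreases in $b$ and changes sign on a bounded interval, uniformly in $u$ and $z$. Thus $\alpha(u)$ corresponds to a bounded $b$, for which this law has mean $o(1)$.

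Since $Y''=2\gamma+O(1)$ everywhere, the variance is $1/(2\gamma)+O(\gamma^{-2})$ and the third absolute central moment is $O(\gamma^{-3/2})$. Taylor's formula gives

$$
\langle\cos\omega_1\rangle-P^u(\cos\omega_1)=\frac{M''(z)}{4\gamma}+O(\gamma^{-3/2})+o(1).
$$

Now $M''(0)=\beta L'(\beta)$ is bounded away from zero for $u\in[\frac14,\frac12]$. So is $M''(z)$ when $z$ lies in a small fixed neighborhood of $2\pi\mathbb Z$. For large $n$, this condition on $z=\sqrt n\,u$ holds on a fixed positive fraction of the interval, which proves (b). ∎

This system satisfies the supporting line condition of Theorem 1 for every $\gamma\ge0$. That condition therefore does not imply agreement of even the one-spin distributions.

## VI. Discrete spins

Let each spin now take at most $K$ values, and let $P$ be uniform. Suppose that $H$ is integer-valued and changes by at most $K$ when one spin is changed. The microcanonical ensemble $P^{E/n}$ is uniform on $\{H=E\}$.

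Some arithmetic condition is needed, since otherwise the parity of $H$ could determine a spin. A *switch* is a set of at most $K$ sites with two patterns on it, called low and high, such that replacing low by high raises $H$ by exactly one, whatever the other spins are. A subsystem $A$ is *admissible* if its complement contains at least $n/K$ disjoint switches.

Consider the Potts model with three or more colors on any bounded-degree graph without isolated vertices, and let $H$ count the edges with unequal colors. A vertex and its neighbors form a switch: give one neighbor color 1 and the others color 3, and change the center from 1 to 2.

For the Ising model on a periodic $d$-dimensional cubic lattice, let $H$ be half the number of unequal edges. A switch flips a spin that disagrees with $d-1$ of its neighbors. In both models, a box filling any fixed fraction less than one of a large periodic lattice is admissible for suitable $K$.

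**Theorem 5.** *For every $K\ge2$ and $\eta>0$ there is $C$ with the following property. For every $n$, every $H$ as above and every $0<\gamma\le\sqrt n$, all but at most $\eta n$ of the values $E$ of $H$ admit an $\alpha$ such that*

$$
\|P^{E/n}-P_{\gamma,\alpha}\|_A\le C/\gamma\quad\text{for all admissible }A .
$$

*Proof.* We may again take $\gamma$ and $n$ large, so that $\tau\ge\sqrt n/2$ is large too. Fix an admissible $A$ and its switches. Let $N_-$ and $N_+$ count those showing the low and the high pattern, and put

$$
w=\frac1{N_-+1}+\frac1{N_++1},\qquad D_A=\{\min(N_-,N_+)<\varepsilon n\}.
$$

*Convexity.* Group together the configurations that differ only by toggling switches between low and high. Within a group, $\omega_A$, $N=N_-+N_+$ and $H-N_+$ are constant. The weights $c_k=e^{-\beta k}\binom Nk$ satisfy, for $k=N_+$,

$$
c_{k-1}+c_{k+1}\ge2\sqrt{c_{k-1}c_{k+1}}=2c_k\sqrt{\frac k{k+1}\cdot\frac{N-k}{N-k+1}}\ge2c_k(1-w).
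$$

Let $\Delta$ denote the centered second difference. Summing by parts in each group gives, for $f\ge0$ and $F(\omega_A)\ge0$,

$$
\int F\,\Delta f(H)\,e^{-\beta H}dP\ge-2\int Fw\,f(H)\,e^{-\beta H}dP . \tag{12}
$$

*The criterion.* Let $\psi(x)\propto e^{-x^2/2\tau}$ be normalized on $\mathbb Z$. By Poisson summation, its variance is $\tau'=\tau+O(1)$. For an even, rapidly decaying function $g$, define

$$
\mathcal Tg(x)=\sum_{k>|x|}(k-|x|)\,g(k),\qquad\text{so that}\qquad\Delta\mathcal Tg=g-\mathbf 1_{\{0\}}\sum_{k\in\mathbb Z}g(k).
$$

Take

$$
f_1=\mathcal T\psi,\qquad f_2=\mathcal T[(2x^2/\tau'-3)\psi],\qquad f_0=\tfrac12(f_1+f_2).
$$

Clearly $f_1\ge0$. Let $k_0$ be the first positive integer with $2k_0^2\ge3\tau'$. Then $f_2$ is nonnegative for $x\ge k_0$ and concave on $[0,k_0]$. Convergence of Riemann sums gives $f_2(0)/\sqrt\tau\to1/\sqrt{2\pi}$. Hence $f_2$ and $f_0$ are nonnegative for large $\tau$. From $\psi(|x|+j)\le\psi(x)e^{-j^2/2\tau}$ for $j\ge0$, we also get $f_i\le C(\tau+x^2)\psi$.

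Let $E$ be an integer with $|\langle H\rangle-E|\le1$, and put $x=H-E$ and $\beta=\alpha+2\gamma E/n$. Suppose that $\kappa\le1$ and $P_{\gamma,\alpha}(D_A)\le n^{-3}$. Since $|x|\le Kn+1$ and $1/\tau\le2/\gamma$,

$$
\langle w(\tau+x^2)\rangle\le C/\gamma,\qquad\langle x^2\rangle/\tau'=1+\kappa+O(1/\gamma).
$$

Set $q=P(H=E)/\int e^{-\beta x}\psi(x)\,dP$. Inserting $f_0,f_1,f_2$ in (12) yields, for $0\le F\le1$,

$$
\kappa\ge-C/\gamma,\qquad qP^{E/n}(F)\le\langle F\rangle+C/\gamma,\qquad q\ge1-2\kappa-C/\gamma .
$$

Consequently,

$$
\kappa\ge-C/\gamma,\qquad\|P^{E/n}-P_{\gamma,\alpha}\|_A\le2\kappa_++C/\gamma , \tag{13}
$$

the second bound holding whenever $E$ is a value of $H$. Both bounds are trivial when $\kappa>1$.

*Choice of the energies.* We use a pattern insertion argument in the manner of Ref. [15]. Let $\varepsilon$ be small and $j=\lceil\varepsilon n\rceil\le2\varepsilon n$. In a configuration with $N_-<\varepsilon n$, choose $j$ switches that are not low and overwrite them with the low pattern. There are at least $(4K\varepsilon)^{-j}$ choices, and $h$ changes by at most $\ell=2K^2\varepsilon$. Each resulting configuration has at most $2j$ low switches, so it arises in at most $4^jK^{Kj}$ ways. The same holds for $N_+$. With $\lambda=-\ln(16K^{K+1}\varepsilon)>0$, it follows that

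$$
P(D_A\cap\{h\le u\})\le2e^{-\lambda\varepsilon n}\,P(h\le u+\ell).
$$

Repeat Step 1 of Section IV with $t(u)=n^{-1}\ln P(h\le u)\in[-\ln K,0]$. Call a cell good if $J_4\subset I$ and $t$ increases by at most $\lambda\varepsilon/2$ across $J_4$. The discarded length is at most $36K^2(\ln K)/\lambda+12\ell$, which tends to zero with $\varepsilon$. The good cells do not depend on $A$. On each of them, (6) is replaced by

$$
P(D_A\cap\{h\in J_3\})\le2e^{-\lambda\varepsilon n/2}\,p,\qquad p\ge K^{-n}.
$$

The Efron–Stein inequality [18], applied to the indicator of $\{h\le y\}$, gives

$$
P(h\le y)\,P(h>y)\le n\,P(y<h\le y+K/n).
$$

For $y\in J_2$ the left side is at least $p/2$, so (9) holds. Step 2 now applies with $D_A$ in place of $D$ and (13) in place of Theorem 2(a). It yields (10) and (11). The energies above the median are again treated through $-H$.

By Markov's inequality, outside a set of $u$ of length $O(\eta)$, the ensemble with parameter $\alpha(u)$ satisfies $\kappa_+\le C/\gamma$ and $P_{\gamma,\alpha}(D_A)\le n^{-3}$ for every admissible $A$. All but $O(\eta n)$ of the values $E$ lie within distance one of $nu$ for such a $u$. Applying (13) and rescaling $\eta$ completes the proof. ∎

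## VII. Conclusion

A bound on the Hessian of the Hamiltonian is enough for the Gaussian ensemble to reproduce the microcanonical ensemble at most energies. The agreement covers the full distribution of extensive subsystems, the weights of coexisting phases and the total entropy. It holds at finite size, and the total variation rate $1/\gamma$ cannot be improved. For this class of systems, the universality proposed in Ref. [3] thus holds well beyond the exponential scale. The total variation bound also holds for Ising and Potts models, with no restriction to one-phase regions.

Theorems 3 and 5 make no claim at an individually prescribed energy, such as a microcanonical first-order transition. At a regular value of a smooth Hamiltonian, Theorem 2 still applies, but its bound need not be small. Our results also do not cover singular potentials, unbounded spins, or discrete mean-field models with noninteger energies such as the Curie–Weiss–Potts model. Extending the method to these systems would require a substitute for the convexity inequalities (2) and (12).
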